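\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\begin{document}

\title[The diameter of the invariably generating graph]{The diameter of the invariably generating graph of the alternating and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two nontrivial conjugacy classes of a finite group are joined in its invariably generating graph if every choice of one element from each class generates the group. Garzoni proved that, for alternating and symmetric groups, the non-isolated vertices form a graph of diameter at most $6$, and conjectured that the bound is $4$ in large degree. We prove this conjecture, without using the classification of finite simple groups. We also determine the diameter exactly in all large degrees, except for alternating groups of prime degree $(q^r-1)/(q-1)$, where it is $3$ or $4$.
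\end{abstract}

\maketitle

\section{Introduction}

Elements $x,y$ of a finite group $G$ \emph{invariably generate} $G$ if $\langle x^g,y^h\rangle=G$ for all $g,h\in G$. The notion goes back to Dixon \cite{Dix}, and it depends only on the conjugacy classes of $x$ and $y$.

\subsection{The graph and its diameter}
Garzoni \cite{Gar} defined the \emph{invariably generating graph} $\Lambda(G)$. It has a vertex for each nontrivial conjugacy class of $G$, and an edge for each pair of classes that invariably generate $G$. Let $\Xi(G)$ be the subgraph induced on the non-isolated vertices, and let $d(\Xi(G))$ be its diameter.

Let $G\in\{A_n,S_n\}$ with $n\geq5$ and $G\neq S_6$. The main theorem of \cite{Gar} says that $\Xi(G)$ is connected and $d(\Xi(G))\leq 6$, with equality for $S_8$. Conjecture 1.5 of \cite{Gar} predicts that $6$ can be replaced by $4$ for large $n$. Our first result confirms this.

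\begin{theorem}\label{thm:upper}
If $n$ is sufficiently large and $G\in\{A_n,S_n\}$, then $d(\Xi(G))\leq 4$.
\end{theorem}

Our second result gives the exact value. Let $\mathcal P$ be the set of integers $(q^r-1)/(q-1)$ with $q$ a prime power and $r\geq 2$.

\begin{theorem}\label{thm:exact}
Let $n$ be sufficiently large.
\begin{enumerate}
\item $d(\Xi(S_n))=4$.
\item Suppose $n$ is composite. If $n$ is twice a prime and $n-1$ is composite, then $d(\Xi(A_n))=3$. Otherwise $d(\Xi(A_n))=4$.
\item Suppose $n$ is prime. Then $d(\Xi(A_n))\in\{3,4\}$, and the value is $3$ if $n\notin\mathcal P$.
\end{enumerate}
\end{theorem}

The condition $n\notin\mathcal P$ in (3) cannot be dropped: in Section \ref{sec:comments} we show that $d(\Xi(A_n))\geq4$ for every Mersenne prime $n\geq 2^{61}-1$.

The Classification of Finite Simple Groups (CFSG) is needed only for the two upper bounds equal to $3$. The threshold for $n$ in Theorem \ref{thm:upper} is effective, but our argument makes it very large and we do not compute it.

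\subsection{Some context}
Some cases of these theorems are already in \cite{Gar}. Theorem 1.4 there gives the bound $4$ for $S_n$ with $n$ odd and for $A_n$ with $n$ even, and the bound $3$ for $A_n$ with $n\notin\mathcal P$ prime. Lemma 4.5 there gives $d(\Xi(S_n))\geq4$ for primes $n\geq7$. For $S_n$ with $n$ even, and for $A_n$ with $n$ odd in general, we know of no earlier bound better than $6$.

Every finite simple group is invariably generated by two elements \cite{GM,KLS}. Garzoni and McKemmie \cite{GMc} studied the proportion of elements of a simple group that lie in isolated classes. For arbitrary finite groups, $\Xi(G)$ can have any large number of components \cite{Gar2}. By comparison, the ordinary generating graph of a nonabelian finite simple group has diameter at most $2$ \cite{BGK}.

\subsection{The method}
Section 4 of \cite{Gar} reduces Theorem \ref{thm:upper} to the conjecture that every vertex has a neighbour with boundedly many cycles, and suggests finding such a neighbour by merging the cycles of a given one. We use this idea of merging, but we do not prove that conjecture. The obstacle is that merging cycles can create new imprimitive overgroups.

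Instead we prove a dichotomy. If a neighbour has an invariant set whose size lies in a certain sifted set of small integers, then its cycles can safely be merged into three. If it has none, then a sieve shows that it is adjacent to many classes with three cycles.

For the lower bounds we follow the strategy of \cite[Lemma 4.5]{Gar}, which is to construct two vertices with one neighbour each.

\section{Notation and preliminary results}

From now on $G\in\{A_n,S_n\}$ and $n\geq512$.

\subsection{Notation}
We mostly keep the language of \cite{Gar}. Cycle types are written as partitions, with exponents for multiplicities, and a partition is \emph{even} or \emph{odd} according to the sign of the corresponding permutations. A partition \emph{belongs to} $H\leq S_n$ if $H$ has an element of that type. Two partitions \emph{share} $H$ if both belong to it.

A \emph{partial sum} of a partition of $T$ is a sum of some of its parts; it is \emph{proper} if it is not $0$ or $T$. A \emph{gap} is an integer in $[0,T]$ that is not a partial sum. Both sets are invariant under $i\mapsto T-i$.

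For a divisor $m$ of $n$ with $1<m<n$, let $W_m=S_m\wr S_{n/m}$, with blocks of size $m$. A \emph{proper primitive} group is a primitive subgroup of $S_n$ not containing $A_n$. We write $\tau(N)$ for the number of positive divisors of $N$, and recall that $\tau(N)=N^{o(1)}$ \cite[Theorem 13.12]{Apo}.

\subsection{Overgroups of certain elements}
We start with imprimitive groups. The following criterion is standard; see \cite[Theorem 2.5]{AACDHL}.

\begin{lemma}\label{lem:wreath}
A partition of $n$ belongs to $W_m$ if and only if its parts can be sorted into batches so that each batch has sum $mt$, for some positive integer $t$ dividing every part in the batch.
\end{lemma}

The batches correspond to the cycles induced on the set of blocks, and $t$ is the length of that cycle. Call two parts $a,b$ of a partition of $n$ \emph{linked} if $(a+b)/\gcd(a,b)$ divides $n$. The next lemma is essentially contained in \cite[Lemmas 2.1 and 2.2]{Gar}.

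\begin{lemma}\label{lem:few}
\begin{enumerate}
\item Let $n$ be even. A partition belongs to $W_{n/2}$ if and only if $n/2$ is a partial sum or all parts are even. In the latter case it also belongs to $W_2$.
\item The partition $(i,n-i)$ belongs to $W_m$ if and only if $m$ or $n/m$ divides $i$.
\item If $(a,b,c)$ belongs to $W_m$ and no two of its parts are linked, then $m$ or $n/m$ divides $\gcd(a,b,c)$.
\item If $a+b+c=n$ and $a,b\leq n^{1/3}$, then $c$ is linked to neither $a$ nor $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are immediate from Lemma \ref{lem:wreath}. In (3), a batch with exactly two parts $a,b$ would make $(a+b)/\gcd(a,b)$ a divisor of $m$. So there are either three batches or one, and accordingly $m$ or $n/m$ divides every part. In (4), if $(a+c)/\gcd(a,c)$ divides $n$, then it divides $b$. This gives $n-b=a+c\leq ab\leq n^{2/3}$, which is false. The same argument applies to $b$ and $c$.
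\end{proof}

For primitive groups we use two results that do not depend on the CFSG. The first is due to Jordan \cite[Theorem 13.9]{Wie}. The second is due to Babai \cite{Bab} for groups that are not $2$-transitive, and is classical otherwise; see \cite[Sections 5.3 and 5.4]{DM}.

\begin{theorem}\label{thm:classical}
A proper primitive group contains no cycle of prime length at most $n-3$, and each of its nontrivial elements moves at least $(\sqrt n-1)/2$ points.
\end{theorem}

\begin{corollary}\label{cor:prim}
Let $x\in S_n$ have type $\p$.
\begin{enumerate}
\item If some nontrivial power of $x$ moves at most $n^{1/3}$ points, then $\p$ belongs to no proper primitive group.
\item If $\p$ has a prime part $k\leq n-3$ dividing no other part, then $\p$ belongs to no proper primitive group, and to no $W_m$ with $m<k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) holds because $n^{1/3}<(\sqrt n-1)/2$. In (2), a power of $x$ is a $k$-cycle, so Jordan's theorem applies. A $k$-cycle in $W_m$ fixes every block, since otherwise it would move at least $km$ points. Its support therefore lies in a single block.
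\end{proof}

The next theorem depends on the CFSG, and is used only in Proposition \ref{prop:twop}. Item (1) follows from the work of Liebeck and Saxl \cite{LS}; see also \cite[Lemma 10.7]{HSV}. Item (2) is a special case of the theorem of Jones \cite{Jon}, reproduced as \cite[Theorem 2.3]{Gar}.

\begin{theorem}\label{thm:cfsg}
Let $n=2p$ with $p>11$ prime, and let $H$ be a proper primitive group.
\begin{enumerate}
\item The number $q=n-1$ is a prime power, and $H$ is conjugate to a subgroup of $\PGaL_2(q)$ acting on the projective line.
\item If $H$ contains a nontrivial cycle with an odd number of fixed points, then $n-1$ is prime.
\end{enumerate}
\end{theorem}

\subsection{Conjugacy classes and adjacency}
A partition into distinct odd parts gives two classes of $A_n$. As in \cite[Section 2.3]{Gar}, this causes little trouble.

\begin{lemma}\label{lem:adj}
Let $C,D$ be nontrivial classes of $G$, of types $\p,\q$. If they are adjacent, then
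\begin{itemize}
\item[(i)] $\p$ and $\q$ have no common proper partial sum;
\item[(ii)] $\p$ and $\q$ share no $W_m$;
\item[(iii)] if $G=S_n$, at least one of $\p,\q$ is odd.
\end{itemize}
Conversely, if \textup{(i)--(iii)} hold, then for $x\in C$ and $y\in D$ the group $\langle x,y\rangle$ is either $G$ or proper primitive. In particular, $C$ and $D$ are then adjacent if one of $\p,\q$ belongs to no proper primitive group.

Finally, if $\p$ and $\q$ share a proper subgroup of $G$, and $D$ is the only class of $G$ of type $\q$, then $C$ and $D$ are not adjacent.
\end{lemma}

\begin{proof}
The groups $S_i\times S_{n-i}$ and $W_m$ contain transpositions. So if one of them meets a class of $G$, it meets every class of the same type. This gives (i) and (ii), while (iii) is clear. Conversely, (i) and (ii) make $\langle x,y\rangle$ primitive, and if it contains $A_n$ then it equals $G$ by (iii). For the last assertion, conjugate the shared subgroup in $S_n$ so that it meets $C$. It still meets $D$.
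\end{proof}

We shall refer to a vertex by its type, meaning any class of that type. The phrase ``$\q$ is the only neighbour of $\p$'' means that the neighbours of $\p$ are exactly the classes of type $\q$.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:upper}}
Throughout this subsection $n$ is large.

Suppose first that $G=A_n$ with $n$ even, or $G=S_n$ with $n$ odd. We recall the argument of \cite[Theorem 3.5]{Gar} in a form that avoids the CFSG. Fix a prime $k\leq n-3$ not dividing $n$. By Lemma \ref{lem:few}(2), Corollary \ref{cor:prim}(2) and Lemma \ref{lem:adj}, a class of type $(k,n-k)$ is adjacent to every vertex having $k$ as a gap. Every edge has such an endpoint. So every vertex of $\Xi(G)$ is within distance $2$ of this class, and $d(\Xi(G))\leq4$.

For the rest of the subsection, $G=A_n$ with $n$ odd, or $G=S_n$ with $n$ even. Then every partition with three parts belongs to $G$, and it is odd when $G=S_n$.

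Let $\q$ be a partition of $n$ with at least four parts. We single out one part $b$, the \emph{pivot} of $\q$. If $n$ is even and $\q$ has an odd part, $b$ is a smallest odd part. Otherwise $b$ is a smallest part. We claim that
\begin{equation}\label{eq:pivot}
b<n/2\qquad\text{and}\qquad n-b\nmid 2n.
\end{equation}
In the first case there are at least two odd parts, so $b<n/2$; and $b\neq n/3$ because $b$ is odd and $n$ is even. In the second case $b\leq n/4$. In both cases $2n/(n-b)$ lies strictly between $2$ and $4$ and is not $3$, which proves \eqref{eq:pivot}. Note also that if $n$ and $b$ are both even, then all parts of $\q$ are even.

Call an integer $s$ \emph{$b$-admissible} if
\begin{itemize}
\item[(A1)] $3\leq s\leq n^{1/3}$ and $4\nmid s$;
\item[(A2)] no odd prime divisor of $s$ divides $nb(n-b)$;
\item[(A3)] $s-b\nmid n-b$, \ $s+b\nmid 2n$, \ and $s\neq n-2b$.
\end{itemize}

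\begin{lemma}\label{lem:merge}
Let $\q$ be a vertex with at least four parts and with pivot $b$. If some $b$-admissible integer is a partial sum of $\q$, then there is a partition with three parts which is adjacent to every neighbour of $\q$.
\end{lemma}

\begin{proof}
Let $s$ be such an integer. By (A1) and (A2), $s$ has an odd prime divisor $\ell$, this prime does not divide $nb(n-b)$, and each of $\gcd(s,n)$, $\gcd(s,b)$, $\gcd(s,n-b)$ divides $2$. Choose parts of $\q$ with sum $s$. We shall merge the parts of $\q$ into a partition $\mathfrak t$ with three parts, no two of them linked, which belongs to no proper primitive group. Below, $x$ denotes a permutation of type $\mathfrak t$.

\emph{Case 1: the pivot is among the chosen parts.} Since $\ell\nmid b$, we have $b<s$. Put
\[
\mathfrak t=(b,\ s-b,\ n-s).
\]
The first two parts are not linked, because $\ell$ divides $s/\gcd(s,b)$ but not $n$. The other two pairs are not linked by Lemma \ref{lem:few}(4). By (A3), $s-b$ does not divide $n-s$, so $x^{n-s}$ is nontrivial. It moves at most $s$ points, and Corollary \ref{cor:prim}(1) applies.

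\emph{Case 2: the pivot is not among the chosen parts.} Put
\[
\mathfrak t=(s,\ b,\ c),\qquad c=n-s-b,
\]
where $c>0$ by \eqref{eq:pivot}. If $s$ and $b$ were linked, then $s+b$ would divide $2n$, contrary to (A3). As $\gcd(s,c)=\gcd(s,n-b)$ divides $2$, if $s$ and $c$ were linked then $n-b$ would divide $2n$, contrary to \eqref{eq:pivot}. If $b$ and $c$ were linked, then $(b+c)/\gcd(b,c)$ would divide both $n-s$ and $n$, and hence $2$. This forces $b=c$, that is $s=n-2b$, contrary to (A3). Finally $\ell\nmid bc$, so $x^{bc}$ is nontrivial and moves at most $s$ points. Again Corollary \ref{cor:prim}(1) applies.

In both cases the parts of $\mathfrak t$ have greatest common divisor $\gcd(s,b,n)$, which divides $2$. Suppose that $\mathfrak t$ belongs to $W_m$. By Lemma \ref{lem:few}(3), $n$ and $b$ are even and $m\in\{2,n/2\}$. Then all parts of $\q$ are even, and $\q$ belongs to $W_m$ by Lemma \ref{lem:few}(1).

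Thus every $W_m$ containing $\mathfrak t$ contains $\q$, and every partial sum of $\mathfrak t$ is a partial sum of $\q$. By Lemma \ref{lem:adj}, every neighbour of $\q$ is adjacent to $\mathfrak t$.
\end{proof}

\begin{lemma}\label{lem:sieve}
Let $M\leq 6n^5$ be a positive multiple of $6$. The number of positive integers $u\leq n^{1/3}/3$ such that $u(u+6)(u+12)$ is coprime to $M$ is at least $n^{1/3-o(1)}$, uniformly in $M$.
\end{lemma}

\begin{proof}
Put $z=n^{1/3}/3$, and let $\omega$ be the number of primes dividing $M$. The number $\rho(\ell)$ of roots of $u(u+6)(u+12)$ modulo a prime $\ell$ is $1$ for $\ell\leq3$, and $3$ for $\ell\geq5$. By inclusion--exclusion and the Chinese Remainder Theorem, the required number is at least
\[
z\prod_{\ell\mid M}\Bigl(1-\frac{\rho(\ell)}{\ell}\Bigr)-\prod_{\ell\mid M}\bigl(1+\rho(\ell)\bigr)\ \geq\ z\,(2/5)^{\omega}-4^{\omega}.
\]
The lemma follows, since $2^\omega\leq\tau(M)\leq n^{o(1)}$.
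\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\p_1,\p_2$ be vertices of $\Xi(G)$, and let $\q_i$ be a neighbour of $\p_i$ with as few parts as possible. It suffices to find a common neighbour of $\q_1$ and $\q_2$.

If $\q_i$ has at least four parts, let $b_i$ be its pivot. By Lemma \ref{lem:merge} and minimality, every $b_i$-admissible integer is a gap of $\q_i$. If $\q_i$ has at most three parts, it has at most six proper partial sums, and we put $b_i=1$.

Apply Lemma \ref{lem:sieve} with $M=6nb_1b_2(n-b_1)(n-b_2)$. For each of the resulting integers $u\geq3$, the three numbers
\begin{equation}\label{eq:three}
u,\qquad u+12,\qquad 2u+12=2(u+6)
\end{equation}
satisfy (A1) and (A2) for both $b_1$ and $b_2$. Discard $u$ if it divides $n-12$. Discard it also if one of the numbers \eqref{eq:three} fails (A3) for $b_1$ or $b_2$, or is a partial sum of a $\q_i$ with at most three parts. This removes
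\[
O\bigl(\tau(n-12)+\tau(n-b_1)+\tau(n-b_2)+\tau(2n)\bigr)\leq n^{o(1)}
\]
values, so some $u$ remains. For this $u$, the numbers \eqref{eq:three} are gaps of both $\q_1$ and $\q_2$. Consider
\[
\mathfrak h=(u,\ u+12,\ n-2u-12).
\]
Its proper partial sums are the numbers \eqref{eq:three} and their complements to $n$, so none is a partial sum of $\q_1$ or $\q_2$.

The first two parts of $\mathfrak h$ are coprime, as $u$ is coprime to $6$. They are not linked, as their sum is divisible by $u+6$, which is coprime to $n$. By Lemma \ref{lem:few}(3) and (4), $\mathfrak h$ belongs to no $W_m$. If $x$ has type $\mathfrak h$, then $x^{n-2u-12}$ moves at most $2u+12\leq n^{1/3}$ points, and it is nontrivial because $u\nmid n-12$. So $\mathfrak h$ belongs to no proper primitive group. By Lemma \ref{lem:adj}, $\mathfrak h$ is adjacent to $\q_1$ and to $\q_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
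The lower bounds equal to $4$ all come from the following observation.

\begin{lemma}\label{lem:four}
Suppose that $\q_1$ is the only neighbour of $\p_1$, that $\q_2\neq\q_1$ is the only neighbour of $\p_2$, and that no class of type $\q_1$ is adjacent to a class of type $\q_2$. Then $d(\Xi(G))\geq4$.
\end{lemma}

\begin{proof}
The vertices $\p_1,\p_2$ are distinct. A path of length $2$ between them would force $\q_1=\q_2$. A path of length $1$ or $3$ would contain an edge between classes of types $\q_1$ and $\q_2$.
\end{proof}

We need partitions with very few gaps. Let $j\geq1$ and $h\in\{j,2j\}$. A partition of $T>4h$ has \emph{profile} $[j,h]$ if its gaps are exactly the integers in $[j,h]\cup[T-h,T-j]$. Define
\[
\mathfrak s(j,j)=\bigl(1^{j-1},(j+1)^2,j+2\bigr),\qquad
\mathfrak s(j,2j)=\bigl(1^{j-1},(2j+1)^2,3j+1,4j+1\bigr).
\]

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item If a partition of $T$ has profile $[j,h]$, then adjoining a part $c$ with $h<c\leq T-2h-1$ preserves the profile.
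\item The partition $\mathfrak s(j,h)$ has profile $[j,h]$, and its sum is at least $4h+3$.
\item Every $T\geq30j$ has both an even and an odd partition with profile $[j,h]$ and all parts at most $4j+2$.
\item If $n$ is large and $j\leq\sqrt n$, there is an even partition $\p(j,h)$ of $n$ with profile $[j,h]$ which belongs to no proper primitive group, and to no $W_m$ with $m\neq n/2$.
\item A neighbour of a vertex with profile $[j,h]$ is $(n)$, or $(i,n-i)$ with $j\leq i\leq h$, or $(j,j,n-2j)$. The last case requires $h=2j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The partial sums up to $h$ do not change. The interval $[h+1,T-h-1]$ and its translate by $c$ cover all integers in $[h+1,T+c-h-1]$. The rest follows by symmetry.

(2) In both cases the partial sums up to $h$ are $0,\dots,j-1$. The partition $\mathfrak s(j,j)$ has sum $4j+3$, and adding up to $j-1$ ones to $j+1$ or $j+2$ gives every integer in $[j+1,2j+1]$. The partition $\mathfrak s(j,2j)$ has sum $12j+3$, and adding up to $j-1$ ones to $2j+1$, $3j+1$, $4j+1$, $4j+2$ or $5j+2$ gives every integer in $[2j+1,6j+1]$. Again we conclude by symmetry.

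(3) Adjoin to $\mathfrak s(j,h)$ either one part $2h+2$ or two parts $h+1$; the two choices have opposite signs. The sum is now at most $16j+5\leq T-h-1$. Every integer larger than $h$ is a sum of integers in $[h+1,2h+1]$, so we can reach $T$ by adjoining such parts. The profile is preserved by (1) and (2).

(4) By the Prime Number Theorem there is a prime $k\in(n/3,2n/5)$. Take an even partition of $n-k$ as in (3) and adjoin $k$. Now apply (1) and Corollary \ref{cor:prim}(2).

(5) All proper partial sums of a neighbour lie in $[j,h]\cup[n-h,n-j]$. If it is not $(n)$, then at most one of its parts exceeds $h$, and the others lie in $[j,h]$. A sum of two or three of these small parts is less than $n-h$, and hence at most $h$. So there are at most two small parts, and if there are two then both equal $j$ and $h=2j$.
\end{proof}

For the rest of this subsection $n$ is large, so that there are primes in the intervals we use. We apply Lemmas \ref{lem:few} and \ref{lem:adj} freely.

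\begin{proposition}\label{prop:sym}
We have $d(\Xi(S_n))\geq4$.
\end{proposition}

\begin{proof}
Let $n$ be even and $j\in\{1,3\}$. The partition $\p(j,2j)$ is even, and it belongs to $W_{n/2}$ because $n/2$ is a partial sum. So it is adjacent neither to $(n)$ nor to a partition with two parts. The partition $(j,j,n-2j)$ is odd and does not belong to $W_{n/2}$. By Lemma \ref{lem:profile}, it is therefore the only neighbour of $\p(j,2j)$. Since $(1,1,n-2)$ and $(3,3,n-6)$ share $W_2$, Lemma \ref{lem:four} applies.

Let $n$ be odd, and choose a prime $k\in(n/3,2n/5)$. The partition $(1^{n-k-2},2,k)$ is odd and has no gaps. By Corollary \ref{cor:prim}(2) it belongs to no $W_m$ and no proper primitive group, so $(n)$ is its only neighbour. Put $j=1$ if $n$ is prime, and otherwise let $j$ be the least prime divisor of $n$. As $(n)$ and $\p(j,j)$ are both even, the only neighbour of $\p(j,j)$ is $(j,n-j)$. The partitions $(n)$ and $(j,n-j)$ share $\AGL_1(n)$ if $n$ is prime, and $W_j$ otherwise. Lemma \ref{lem:four} applies again.
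\end{proof}

The next lemma holds for every odd $n\geq512$.

\begin{lemma}\label{lem:pair}
Let $G=A_n$ with $n$ odd. Suppose that for each $j\in\{2,4\}$ there is an even partition of $n$ with profile $[j,2j]$ which is not adjacent to any class of $n$-cycles. Then $d(\Xi(A_n))\geq4$.
\end{lemma}

\begin{proof}
The parts of $(j,j,n-2j)$ have greatest common divisor $1$ and no two are linked, so this partition belongs to no $W_m$. Its $(n-2j)$-th power is nontrivial and moves $2j$ points, so it belongs to no proper primitive group. Partitions with two parts are odd. By Lemma \ref{lem:profile}(5), $(j,j,n-2j)$ is therefore the only neighbour of the given partition. Finally, $(2,2,n-4)$ and $(4,4,n-8)$ have the common partial sum $4$, and Lemma \ref{lem:four} applies.
\end{proof}

\begin{proposition}\label{prop:altodd}
Let $n$ be odd. Then $d(\Xi(A_n))\geq4$ if $n$ is composite, and $d(\Xi(A_n))\geq3$ if $n$ is prime.
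\end{proposition}

\begin{proof}
Let $n$ be composite, and write $n=\ell m$ with $\ell$ its least prime divisor, so that $m\geq\sqrt n$. For $j\in\{2,4\}$, take an even partition of $m$ with profile $[j,2j]$. Adjoin $\ell-1$ copies of a partition of $m$ with parts in $[2j+1,4j+1]$. The result is even, since $\ell-1$ is even, and it has profile $[j,2j]$ by Lemma \ref{lem:profile}(1). It shares $W_m$ with $(n)$, so Lemma \ref{lem:pair} applies.

Let $n$ be prime. The partition $(1^{n-3},3)$ has no gaps, and by Corollary \ref{cor:prim} its only neighbour is $(n)$. The partition $\q=(1,\frac{n-1}2,\frac{n-1}2)$ is adjacent to $(2,2,n-4)$, so it is a vertex of $\Xi(A_n)$. It is a single class of $A_n$ and shares $\AGL_1(n)\cap A_n$ with $(n)$. Hence $\q$ is at distance at least $3$ from $(1^{n-3},3)$.
\end{proof}

\begin{proposition}\label{prop:alteven}
Let $n$ be even. Then $d(\Xi(A_n))\geq3$. Moreover $d(\Xi(A_n))\geq4$, unless $n/2$ is prime and $n-1$ is composite.
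\end{proposition}

\begin{proof}
Choose a prime $k\in(n/5,n/4)$ and put
\[
\p_1=(1^a,\ 2^\varepsilon,\ k,\ n/2+1),
\]
where $\varepsilon\in\{0,1\}$ is chosen to make $\p_1$ even. Since $a+2\varepsilon=n/2-1-k\geq k-1$, the only gap of $\p_1$ is $n/2$. Since $2k<n/2+1<3k$, Corollary \ref{cor:prim}(2) shows that $\p_1$ belongs to no proper primitive group, and that it can belong to $W_m$ only if $m>n/5$.

In that case the batch containing $n/2+1$ in Lemma \ref{lem:wreath} has $2\leq t\leq4$, so it contains neither $1$ nor $k$. Thus $mt\in\{n/2+1,n/2+3\}$, and $m$ divides $2mt-n\in\{2,6\}$. This is absurd. Hence $(n/2,n/2)$, which is a single class of $A_n$, is the only neighbour of $\p_1$.

Let $\ell<n/2$ be an odd prime not dividing $n$. Then $(2,n-2)$ is adjacent to $(\ell,n-\ell)$, and it shares $W_2$ with $(n/2,n/2)$. So it is a vertex at distance at least $3$ from $\p_1$.

By Lemma \ref{lem:four}, it remains to find a vertex whose only neighbour is $(j,n-j)$, with $j<n/2$, and a proper subgroup of $A_n$ shared by $(j,n-j)$ and $(n/2,n/2)$. Note that for odd $j\leq\sqrt n$ the partition $(j,n-j)$ does not belong to $W_{n/2}$, and so is the only neighbour of $\p(j,j)$.

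\emph{Case 1: $n$ has an odd prime divisor $j\leq\sqrt n$.} Take the vertex $\p(j,j)$ and the subgroup $W_j\cap A_n$.

\emph{Case 2: $n-1$ is prime.} Take the vertex $\p(1,1)$ and the subgroup $\PSL_2(n-1)$. Its elements of orders $n-1$ and $n/2$ have types $(1,n-1)$ and $(n/2,n/2)$.

\emph{Case 3: $4\mid n$ and $\gcd(n,15)=1$.} Choose $j\in\{2,10\}$ with $j\equiv n/2\pmod 3$. Then $\gcd(j,n)=2$, and both $n/4+j$ and $n/2-j$ are multiples of $3$. Choose a prime $k'\in(n/10,n/9)$. Start from a partition of $n/4-k'$ with profile $[j,j]$, as in Lemma \ref{lem:profile}(3). Adjoin $k'$, and then parts equal to $12$ or $15$ with total $n/4+j$. By Lemma \ref{lem:profile}(1), we obtain a partition of $n/2+j$ whose gaps are $j$ and $n/2$. Finally adjoin the part $n/2-j$, and call the result $\p_2$. We choose the sign of the initial partition so that $\p_2$ is even.

The partial sums of $\p_2$ are the integers in
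\[
\bigl([0,n/2+j]\setminus\{j,n/2\}\bigr)\cup\bigl([n/2-j,n]\setminus\{n/2,n-j\}\bigr),
\]
so its gaps are $j$, $n/2$ and $n-j$. A neighbour with three or more parts would have two parts equal to $j$, but $2j$ is not a gap. Thus a neighbour can only be $(j,n-j)$ or $(n/2,n/2)$. Now $\p_2$ belongs to $W_{n/4}$: the parts up to and including $k'$ form a batch with $t=1$, and the others form a batch with $t=3$. This excludes $(n/2,n/2)$.

The part $n/2-j$ is a multiple of $3$ lying strictly between $3k'$ and $6k'$, so $k'$ divides no other part of $\p_2$. By Corollary \ref{cor:prim}(2), $\p_2$ belongs neither to a proper primitive group nor to $W_2$. It does not belong to $W_{n/2}$, since it has an odd part and $n/2$ is a gap. As $(j,n-j)$ belongs to $W_m$ only for $m\in\{2,n/2\}$, it is the only neighbour of $\p_2$. It shares $W_2\cap A_n$ with $(n/2,n/2)$, as required.

If neither Case 1 nor Case 3 applies, then $n/2$ is odd and has no prime divisor up to $\sqrt n$, so it is prime. Together with Case 2, this proves the proposition.
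\end{proof}

\begin{proposition}\label{prop:twop}
Let $n=2p$ with $p$ prime and $n-1$ composite. Then $d(\Xi(A_n))\leq3$.
\end{proposition}

\begin{proof}
Let $K$ be the set of classes of type $(i,n-i)$ with $i\leq p$ odd. If $i<p$, then $i$ is coprime to $n$, so $(i,n-i)$ belongs to no $W_m$. Its $i$-th power is a cycle with $i$ fixed points, so by Theorem \ref{thm:cfsg}(2) it belongs to no proper primitive group. Its neighbours are therefore exactly the vertices having $i$ as a gap. It follows that members of $K$ of different types are adjacent, and members of the same type have the same neighbours. So it suffices to show that every vertex $\p$ of $\Xi(A_n)$ has a neighbour in $K$.

Suppose not. Then every odd $i\neq p$ in $[1,n-1]$ is a partial sum of $\p$. A neighbour of $\p$ thus has no odd part other than $p$, so it is $(p,p)$ or has all parts even. In either case it belongs to both $W_2$ and $W_p$. Hence $\p$ belongs to neither, and in particular $p$ is a gap of $\p$.

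Since $\p$ is not adjacent to $(p,p)$, Lemma \ref{lem:adj} shows that $\p$ belongs to a proper primitive group. By Theorem \ref{thm:cfsg}(1), it is the type of some $x\in\PGaL_2(q)$, where $q=n-1$ is a power of an odd prime $\ell$. As $1$ is a partial sum, we may assume that $x$ fixes $\infty$. Then $x$ acts on $\mathbf F_q$ as $z\mapsto\lambda z^\sigma+\mu$, with $\sigma$ a field automorphism.

If $x$ has a second fixed point, we may take it to be $0$. Then $\mu=0$, and $x$ permutes the pairs $\{0,\infty\}$ and $\{z,-z\}$ for $z\neq0$. So $\p$ belongs to $W_2$, a contradiction.

Otherwise $x$ acts on $\mathbf F_q$ as an $\mathbf F_\ell$-affine map without fixed points. Each of its cycles on $\mathbf F_q$ has length divisible by $\ell$, since the average of any other cycle would be a fixed point. So all partial sums of $\p$ are $0$ or $1$ modulo $\ell$. This is impossible, because both $3$ and $5$ are partial sums.
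\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The lower bounds are Propositions \ref{prop:sym}, \ref{prop:altodd} and \ref{prop:alteven}. The upper bounds are Theorem \ref{thm:upper}, Proposition \ref{prop:twop} and, for primes $n\notin\mathcal P$, \cite[Theorem 1.4]{Gar}.
\end{proof}

\section{Some comments on prime degrees in $\mathcal P$}\label{sec:comments}

Theorem \ref{thm:exact} leaves two possible values when $G=A_n$ and $n\in\mathcal P$ is prime. The projective groups can raise the diameter above $3$, by playing the role that $W_m$ played in Proposition \ref{prop:altodd}.

\begin{proposition}
If $n=2^r-1$ is prime and $r\geq50$, then $d(\Xi(A_n))\geq4$.
\end{proposition}

\begin{proof}
For odd $\ell$, let $U_\ell$ be the field generated over $\mathbf F_2$ by a primitive $\ell$-th root of unity. Multiplication by this root permutes the nonzero vectors of $U_\ell$ in cycles of length $\ell$. For $\ell=5,7,9,13,17,31$ the dimensions are $4,3,6,12,8,5$ respectively. As $r\geq50$, we can write $\mathbf F_2^r$ in each of the forms
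\[
\mathbf F_2\oplus U_5^{a}\oplus U_7^{b}\oplus U_9
\qquad\text{and}\qquad
\mathbf F_2^2\oplus U_9^{a'}\oplus U_{13}\oplus U_{17}^{b'}\oplus U_{31}^{c'},
\]
with $a,a'\geq3$, $b,b'\geq1$ and $c'\geq0$. Let $x_2,x_4\in\GL_r(2)$ be the corresponding maps, acting trivially on the first summand.

On the $n$ nonzero vectors, $x_j$ has $j-1$ fixed points, all its other cycles have length greater than $2j$, and its type contains $\mathfrak s(j,2j)$. The $5$-cycles of $x_2$ cover at least $2^{12}-1$ points, and $x_2$ has order $315$. The $9$-cycles of $x_4$ cover at least $2^{18}-1$ points, and the order of $x_4$ divides $9\cdot13\cdot17\cdot31<2^{16}$. We can therefore apply Lemma \ref{lem:profile}(1) repeatedly, starting from $\mathfrak s(j,2j)$ and adjoining the parts $2j+1$ first. This shows that the type of $x_j$ has profile $[j,2j]$.

This type has repeated parts, so it is a single class of $A_n$. It shares $\GL_r(2)<A_n$ with $(n)$, the type of a Singer cycle. Now apply Lemmas \ref{lem:adj} and \ref{lem:pair}.
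\end{proof}

\begin{question}
For which primes $n\in\mathcal P$ does $\Xi(A_n)$ have diameter $3$?
\end{question}

\end{document}
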